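# Towers of Beauville $p$-groups from two rotations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stix and Vdovina proved that every Beauville structure on a finite $p$-group extends to an infinite tower of Beauville $p$-groups in which the first triple has constant signature. Their proof uses triangle groups, surface groups and the Riemann–Hurwitz formula. We instead write down a tower using two $2\times2$ matrices that depend only on $p$. The only theorem we quote is Burnside's basis theorem. We also derive the second theorem of their paper, on split metacyclic groups, from a single power formula.

## 1. Introduction

A *generating triple* of a group $G$ is a triple $(x,y,z)$ that generates $G$ and satisfies $xyz=1$. Any two of its members then generate $G$. Its *signature* is the triple of orders of $x,y,z$.

An (unmixed) *Beauville structure* on a finite group $G\ne1$ is a pair of generating triples $(x,y,z)$, $(a,b,c)$ such that

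$$\text{no non-trivial power of } x,\ y \text{ or } z \text{ is conjugate to a power of } a,\ b \text{ or } c. \tag{D}$$

The main theorem of Stix and Vdovina is the following.

**Theorem 1** ([SV, Theorem 2]). *Let $p$ be any prime, and let $G$ be a finite $p$-group with a Beauville structure. Then there are surjections of finite $p$-groups*

$$G=G_0\twoheadleftarrow G_1\twoheadleftarrow G_2\twoheadleftarrow\cdots,\qquad |G_k|\to\infty,$$

*and Beauville structures on the $G_k$, beginning with the given one, each of which maps to the preceding one. The signature of the first triple is the same for all $k$.*

### Previous work

The proof in [SV] writes $G$ as a quotient of the triangle group $\Delta$ whose periods are the orders of $x,y,z$. It lifts the Beauville structure to the finite $p$-quotients of $\Delta$ above $G$, and makes the lifts compatible by compactness.

The substantial step is to show that there are infinitely many such quotients. For this, the kernel of $\Delta\to G$ is identified with the fundamental group of a compact Riemann surface. The genus is computed by the Riemann–Hurwitz formula. It is then bounded below, either by [BCG, Proposition 3.2] or by excluding dihedral groups. Hence the kernel has infinite pro-$p$ completion. The authors point out that their construction is not explicit.

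Later papers give explicit families of Beauville $p$-groups. These arise as quotients of the Nottingham group [FG], of free groups and free products [G1], of particular triangle groups [G2], and of GGS-groups [GU]. They do not start from an arbitrary given Beauville structure. The proof in [SV] is the simplest previous proof of Theorem 1 that I know.

### What is new

We pair $x$ and $y$ with two rotations of the plane through the same angle about different centres. The two rotations and their product have small finite order, so the signature is unchanged. The quotient of the two rotations is a translation, so reduction modulo $p^k$ gives arbitrarily large groups.

Thus two matrix products replace the triangle group, the surface group, Riemann–Hurwitz and the pro-$p$ completion. No compactness argument is needed, and the tower is explicit.

The individual ingredients are known.

- Pairing generators in a direct product is Wilson's parallel product [W].
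- The cyclotomic affine groups used below are standard in the theory of $p$-groups of maximal class. They appear in [FG, §2] and [G1, §3] in the construction of particular Beauville groups.
- The exclusion of dihedral groups is [BCG, Lemma 3.7].
- The verification in Step 3 is the usual lifting argument of [FJ, Lemma 4.2] and [SV, §2].

The contribution here is to combine them into a direct proof of Theorem 1. Everything we need from these sources is proved below.

### The one quoted result

Burnside's basis theorem [R, 5.3.2] says that, for a finite $p$-group $P$, a subset generates $P$ if and only if its image spans the $\mathbb F_p$-vector space $V(P)=P/P^p[P,P]$. We use it in the following form.

**(B)** *Let $P\to Q$ be a surjection of finite $p$-groups, where $P$ is generated by two elements and $Q$ is not cyclic. Then any elements of $P$ whose images generate $Q$ also generate $P$.*

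Indeed, $V(P)\to V(Q)$ is onto and $\dim V(P)\le2\le\dim V(Q)$, so this map is an isomorphism.

## 2. Proof of Theorem 1

Let $(x,y,z)$, $(a,b,c)$ be the given structure. Put $q=p$ if $p$ is odd, and $q=4$ if $p=2$.

### Step 1. The orders of $x,y,z$

Let $\Sigma$ be the set of conjugates of powers of $x,y,z$. Then $\Sigma\neq G$, since otherwise (D) would force $a=b=1$. This has two consequences.

- *$G$ is not cyclic, and hence $x,y,z\ne1$.* A cyclic $p$-group $\langle x,y\rangle$ is generated by $x$ or by $y$, which would give $\Sigma=G$.
- *At most one of $x,y,z$ has order $2$.* Suppose, say, that $x^2=y^2=1$. Then every element of $G$ is an alternating word in $x$ and $y$. A word of even length is a power of $xy=z^{-1}$, and a word of odd length is conjugate to its middle letter. Again $\Sigma=G$.

After a cyclic permutation of $(x,y,z)$, which we undo at the end, we may assume that $x$ and $y$ have order greater than $2$. All orders are powers of $p$, so

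$$q\mid\operatorname{ord}(x),\qquad q\mid\operatorname{ord}(y),\qquad p\mid\operatorname{ord}(z). \tag{1}$$

### Step 2. The tower

Let $\zeta=e^{2\pi i/q}$, so that $\zeta^2$ has order $p$. The ring $R=\mathbb Z[\zeta]$ has a $\mathbb Z$-basis $1,\zeta,\dots,\zeta^{d-1}$, where $d$ is the degree of $\zeta$. Let $E$ be the group of matrices

$$M=\begin{pmatrix}\omega&v\\0&1\end{pmatrix},\qquad \omega\in\langle\zeta\rangle,\quad v\in R.$$

If $\omega\ne1$, then $M$ has distinct eigenvalues $\omega$ and $1$, so it has the same order as $\omega$. Put

$$X=\begin{pmatrix}\zeta&0\\0&1\end{pmatrix},\qquad Y=\begin{pmatrix}\zeta&1\\0&1\end{pmatrix},\qquad Z=(XY)^{-1}.$$

Then

$$XY=\begin{pmatrix}\zeta^2&\zeta\\0&1\end{pmatrix},\qquad YX^{-1}=\begin{pmatrix}1&1\\0&1\end{pmatrix}. \tag{2}$$

In particular,

$$X^q=Y^q=Z^p=1. \tag{3}$$

Let $E_k$ be the reduction of $E$ modulo $p^k$, with $E_0=1$. It is a finite $p$-group: taking the upper left entry maps it onto a cyclic group of order dividing $q$, with kernel $R/p^kR\cong(\mathbb Z/p^k)^d$. Define

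$$\Gamma=\langle (x,X),(y,Y)\rangle\le G\times E,\qquad G_k=\text{the image of }\Gamma\text{ in }G\times E_k .$$

The $G_k$ are finite $p$-groups, $G_0=G$, and reduction gives surjections $G_{k+1}\to G_k$. By (2), $YX^{-1}$ has order $p^k$ in $E_k$. Hence $|G_k|\ge p^k$.

### Step 3. The Beauville structures

Since $\Gamma$ maps onto $G$, we can choose elements $(a,A),(b,B)\in\Gamma$. Put $C=(AB)^{-1}$. Let $x_k,y_k,z_k,a_k,b_k,c_k$ be the images in $G_k$ of

$$(x,X),\ (y,Y),\ (z,Z),\ (a,A),\ (b,B),\ (c,C)\in\Gamma.$$

These images are compatible as $k$ varies, and $x_ky_kz_k=a_kb_kc_k=1$.

*Signature.* By (1) and (3), the elements $x_k,y_k,z_k$ have the same orders as $x,y,z$.

*Generation.* The elements $x_k,y_k$ generate $G_k$ by definition. Since $G$ is not cyclic, (B) applies to $G_k\to G$ and shows that $a_k,b_k$ also generate $G_k$.

*Condition (D).* Let $t\in\{x,y,z\}$, and suppose that $t_k^{\,i}$ is conjugate to a power of $a_k$, $b_k$ or $c_k$. Projecting to $G$ and applying (D) there gives $t^i=1$. Since $t_k$ has the same order as $t$, we get $t_k^{\,i}=1$. ∎

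## 3. Remarks on the construction

None of these remarks is needed for the proof.

**The groups stay close to $G$.** Since $E_k$ is metabelian and $G_k\le G\times E_k$, the derived length of $G_k$ is at most the larger of $2$ and the derived length of $G$. Moreover, consider the homomorphism sending $(g,M)\in G_k$ to the pair consisting of $g$ and the upper left entry of $M$. Its kernel embeds in $(\mathbb Z/p^k)^d$. So $G_k$ has an abelian normal subgroup of index at most $q|G|$ with at most $d=\max(2,p-1)$ generators.

**The original tower is recovered.** Let

$$\Delta=\langle \xi,\eta\mid \xi^{\operatorname{ord}x}=\eta^{\operatorname{ord}y}=(\xi\eta)^{\operatorname{ord}z}=1\rangle,$$

and lift $a,b$ to $\Delta$ once and for all. In every finite $p$-quotient of $\Delta$ through which $\Delta\to G$ factors, the first triple keeps its signature. The last two checks of Step 3 therefore give compatible Beauville structures on all these quotients. The quotients include the $G_k$, so their orders are unbounded. In particular, the pro-$p$ completion of $\Delta$ is infinite.

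## 4. The split metacyclic groups

The second theorem of [SV] is independent of the first. It is proved there using a filtration of a $p$-adic group, with a separate analysis for $p=2$. Fernández-Alcober and Gül [FG, §2] reproved it and extended it to all metacyclic $p$-groups, using the theory of regular and powerful $p$-groups. Like both proofs, ours looks at the last non-trivial $p$-power map, but we compute that map directly.

**Theorem 2** ([SV, Theorem 4]). *Let $m,n\ge1$ and $\lambda^{p^n}\equiv1\pmod{p^m}$. Let $G=\mathbb Z/p^m\rtimes_\lambda\mathbb Z/p^n$, with multiplication*

$$(u,s)(v,t)=(u+\lambda^sv,\ s+t).$$

*Then $G$ has a Beauville structure if and only if $p\ge5$ and $m=n$. In every Beauville structure on $G$, all six elements have order $p^n$.*

*Proof.* Represent $\lambda,u,s$ by non-negative integers. Fermat's little theorem gives $\lambda\equiv1\pmod p$. So reducing both coordinates modulo $p$ is a surjective homomorphism $G\to\mathbb F_p^2$, written $g\mapsto\bar g$. It sends each generating triple to three pairwise independent vectors.

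Put $e=\max(m,n)$ and $N=p^{e-1}$. We claim that

$$(u,s)^N=(Nu,Ns)\qquad\text{if } p \text{ is odd, or } s \text{ is even, or } m<n. \tag{4}$$

We have $(u,s)^N=(\sigma u,Ns)$, where

$$\sigma=\sum_{j=0}^{N-1}\lambda^{sj}=\prod_{i=0}^{e-2}\bigl(1+\nu_i+\dots+\nu_i^{p-1}\bigr),\qquad \nu_i=\lambda^{sp^i}.$$

The $i$-th factor is congruent to $p+\binom p2(\nu_i-1)$ modulo $p^2$. Hence $N\mid\sigma$. This proves (4) when $m<n$, because then $p^m\mid N$.

If $p$ is odd, each factor is congruent to $p$ modulo $p^2$. The same holds if $p=2$ and $s$ is even, since then $\nu_i\equiv1\pmod4$. In both cases $\sigma\equiv N\pmod{p^e}$, and (4) follows.

*Case 1: $m\ne n$ or $p=2$.* If $m<n$, every generating triple has a member $(u,s)$ with $p\nmid s$. By (4), its $N$-th power generates $\langle(0,N)\rangle\neq1$.

If $m\ge n$, every generating triple has a member $(u,s)$ with $p\nmid u$. When $p=2$ we may also take $s$ even, because the triple maps onto the three non-zero vectors of $\mathbb F_2^2$. Now either $m>n$ or $p\mid s$, so $Ns=0$ in $\mathbb Z/p^n$. By (4), the $N$-th power of this member generates $\langle(N,0)\rangle\ne1$.

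In both situations, no two generating triples satisfy (D).

*Case 2: $m=n$ and $p$ is odd.* Formula (4) says that $g^N=\iota(\bar g)$, where $\iota\colon\mathbb F_p^2\to G$ is the injection $(u,s)\mapsto(Nu,Ns)$. Applying this to $g^j$ gives $g^{jN}=\iota(j\bar g)$. So if $\bar g\ne0$, then $g$ has order $pN=p^n$, and the subgroup of order $p$ in $\langle g\rangle$ is $\iota(\mathbb F_p\bar g)$. This proves the assertion about orders.

Conjugation does not change $\bar g$, and two non-trivial cyclic $p$-subgroups meet non-trivially exactly when their subgroups of order $p$ coincide. Hence two generating triples satisfy (D) if and only if their six members span six different lines in $\mathbb F_p^2$. There are $p+1$ lines, so $p\ge5$ is necessary.

Conversely, let $p\ge5$. Choose six different lines and split them into two sets of three. Any three different lines in a plane have spanning vectors with sum zero. Lift two of these vectors to $g,h\in G$. By (B), $(g,h,(gh)^{-1})$ is a generating triple. The two triples obtained in this way form a Beauville structure. ∎
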